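# Phase structure of a surface model with many fine slits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the Helfrich–Polyakov model on triangulated, fixed-connectivity spheres with many holes. We prove that, at any given bending rigidity, slits of bounded length keep the surface collapsed. The mean square size is then of order $\log N$, and neither the size fluctuation nor the specific heat has an anomalous peak. The slits can occupy an arbitrarily small fraction of the area. Thus the collapsing transition depends on the size of the holes, and its location is not determined by the removed area, contrary to the conclusions drawn from simulations. We also prove that, with triangular holes of side $L$, the free energy per vertex differs by $O(L^{-1/2})$ from that of the surface without holes. Large holes therefore cannot remove the transition of surface fluctuations. Together, the two results give surfaces with fine holes that have the free energy of the homogeneous model but no smooth phase at any rigidity.

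## 1 Introduction

Cell membranes are pierced by channels and pores, and artificial sheets such as graphene can be cut into almost any pattern. Their thermal shapes are commonly modelled by a phantom triangulated surface with bending rigidity $b$. Without holes, simulations show a collapsing transition in the surface size and, at the same $b$, a transition of surface fluctuations in the bending energy. Both first-order behaviour [3,4] and continuous behaviour [5] have been reported.

Koibuchi simulated spheres with large holes [2] and with fine holes [1], where "fine" means negligible compared with the surface size in the thermodynamic limit. For fine holes with area ratios $R=1/3$ and $13/32$, he found a first-order collapsing transition at $b_c=1.46$ and $1.61$. He concluded that the size of the holes does not influence the collapsing transition. He also concluded that the transition of surface fluctuations is first-order without holes, continuous with fine holes, and absent with large holes.

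Yllanes, Bhabesh, Nelson and Bowick [6] later simulated seven hole patterns. They found a transition temperature proportional to $(1-R)^{1.93}$, independent of the size and arrangement of the holes. They also observed that a single thin frame crumples when it is longer than its persistence length. That observation is the closest physical precedent for our first result.

These findings are numerical and concern a few patterns. The rigorous perturbative theory of non-convex gradient models [7,8] does not decide how far they extend, because the bending energy is singular on degenerate triangles and is not a small perturbation at the rigidities of interest.

In this paper we prove two theorems that hold for arbitrary $b$. The first shows that fine holes can push the collapsing transition beyond any given rigidity, at any area ratio. The second shows that large holes leave the limiting free energy unchanged.

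The first proof builds on the idea that long blocks of a one-dimensional system have a convex effective Hamiltonian. This was used by Grunewald, Otto, Villani and Westdickenberg [9] and extended to interacting chains by Kwon and Menz [10]. Here it has to be established for a singular many-body interaction, uniformly in the unbounded shapes of the junctions that couple the chains. The second theorem is a quantitative, free-boundary counterpart of the shape independence of elastic free energies proved by Kotecký and Luckhaus [11].

## 2 Model

Dividing each edge of the icosahedron into $\ell$ bonds gives a triangulated sphere with $10\ell^2+2$ vertices. A lattice with holes, $\mathcal T$, is a connected union of its triangles. We write $N$ for the number of vertices of $\mathcal T$ and $R$ for the fraction of triangles removed. For $b\ge0$,

$$
Z=\int'\prod_i dX_i\,e^{-S},\qquad S=S_1+bS_2,
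$$

$$
S_1=\sum_{(ij)}(X_i-X_j)^2,\qquad S_2=\sum_{(ij)}(1-\mathbf n_i\cdot\mathbf n_j).\tag{1}
$$

Here $X_i\in\mathbb R^3$. The first sum runs over bonds, and the second over pairs of triangles sharing a bond. The unit normals $\mathbf n_i$ follow the orientation of the sphere, and we set $\mathbf n_i=0$ on degenerate triangles. The prime means that one vertex is fixed. Rescaling $X$ gives $\langle S_1\rangle=3(N-1)/2$.

As in [1], the observables are

$$
X^2=\frac1{2N^2}\sum_{i,j}(X_i-X_j)^2,\qquad
C_{X^2}=\frac{\operatorname{Var}X^2}{N},\qquad
C_{S_2}=\frac{b^2\operatorname{Var}S_2}{N}.
$$

The Hausdorff dimension is defined by $\langle X^2\rangle\sim N^{2/H}$. A peak of $C_{X^2}$ or $C_{S_2}$ is called anomalous if its height diverges with $N$.

**Triangular holes.** In [1,2] one takes $\ell=mL$ and divides each face into $m^2$ triangular compartments of side $L$. The $m(m-1)/2$ inverted compartments are removed, apart from their corner triangles. The choice $m=1$ gives no holes, fixed $m>1$ gives large holes, and fixed $L$ gives fine holes.

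**Slits.** Fix integers $w,g\ge1$ and $L\gg p=w+g$, and let $\ell$ be a multiple of $p$. Choose a vertex of the icosahedron as the north pole. The vertices at distance $j$ from it form a closed polygon, the latitude $j$.

Keep the bands between latitudes $ip$ and $ip+w$, except those within distance $L$ of a pole. Join consecutive bands by bridges, each a straight strip of $2g$ triangles. Successive bridges in a gap are to be between $L/3$ and $3L$ apart, and any two bridges attached to one band at least $L/10$ apart. To achieve this, proceed from north to south. In each gap, mark points with spacings between $L$ and $2L$, and move each by at most $L/4$ to avoid the preceding bridges.

We call the result the slit lattice $(w,g,L)$. Every hole has perimeter $O(L)$, independently of $N$. As $\ell\to\infty$,

$$
R=\frac{g}{w+g}\,\bigl[1+O(1/L)\bigr].\tag{2}
$$

The choices $(w,g)=(2,1)$ and $(19,13)$ correspond to the two ratios of [1].

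**Blocks.** Cut the bands across, along lattice lines, into pieces whose lengths are bounded above and below by large fixed multiples of $p$. Merge each bridge with the pieces around its two ends. This partitions the vertices into connected blocks whose size is bounded in terms of $w,g$. Each term of $S$ involves one block or two neighbouring blocks.

The blocks containing bridges are called *junctions*. They are the vertices $v$ of a connected graph $\mathcal G$ of degree at most four, possibly with multiple edges but without loops. Each edge $e$ is a chain of blocks with $n_e$ links, called a *ligament*. For fixed $w,g$, the number $n_e$ is comparable to $L$.

Choose a root vertex in each block. The *shape* $s$ of the block is the list of its other vertex positions relative to the root. Along a ligament with $n$ links, let $s_0,\dots,s_n$ be the shapes, let $d_i$ be the displacement from root $i-1$ to root $i$, and put $\xi_i=(s_{i-1},d_i,s_i)$. Share the terms of $S$ internal to a block equally among the links meeting it. Then

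$$
S=\sum_eS_e,\qquad S_e=\sum_{i=1}^{n_e}\bigl[Q_i(\xi_i)+W_i(\xi_i)\bigr],
$$

where $Q_i$ is a quadratic form and, with $\beta=\sqrt{1+b}$,

$$
\kappa^{-1}|\xi|^2\le Q_i(\xi)\le\kappa|\xi|^2,\qquad
|W_i(\xi)-W_i(\xi')|\le\kappa\bigl(\beta^2+\beta|\xi-\xi'|\bigr).\tag{3}
$$

The model of [6] has, after rescaling, the bond potential $\sum(|X_i-X_j|-r_0)^2$. It also satisfies (3), with $\beta^2=1+b+r_0^2$, if the non-quadratic part is included in $W_i$.

Constants may change from line to line. The constant $c$ is absolute, and $\kappa$ depends only on $w,g$. The letter $C$ denotes a constant bounded by $e^{\kappa\beta^2}$, independent of $L$. The constant $A$ depends only on $w,g,L$. None depends on $N$.

## 3 Results

We begin with the collapsing transition.

**Theorem 1.** *For all $w,g\ge1$ there is a $\kappa$ with the following property. If $L\ge e^{\kappa(1+b)}$, then on the slit lattice $(w,g,L)$, for all $N\ge A$,*

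$$
A^{-1}\log N\le\langle X^2\rangle\le A\log N,\qquad
C_{X^2}\le A\,\frac{(\log N)^2}{N},\qquad C_{S_2}\le A.\tag{4}
$$

*The same holds for springs of rest length $r_0$ if $L\ge e^{\kappa(1+b+r_0^2)}$.*

Thus $H=\infty$, and any collapsing transition of model (1) has $b_c\ge\kappa^{-1}\log L-1$. By (2), $b_c$ is unbounded among fine-hole patterns whose area ratios are arbitrarily close to any prescribed value.

To prove the theorem, we integrate out first the ligaments and then the junction shapes. We show that the remaining Hamiltonian is convex.

**Lemma 1.** *Let a random vector $x$ have density proportional to $\exp[-(x-\bar x)\cdot\mathsf M(x-\bar x)-W(x)]$. Suppose that $\kappa^{-1}\le\mathsf M\le\kappa$ and $\mathsf M_{jl}=0$ for $|j-l|>\kappa$. Suppose also that shifting one coordinate by $\lambda$ changes $W$ by at most $\kappa(\beta^2+\beta|\lambda|)$, where $\beta\ge1$. Then, in any dimension,*

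$$
|(\mathsf M^{-1})_{jl}|\le\kappa e^{-|j-l|/\kappa},\qquad
\mathbb E e^{\lambda(x_j-\bar x_j)}\le e^{\kappa(\beta^2+\lambda^2)},\qquad
\|x_j-\bar x_j\|_8\le\kappa\beta.\tag{5}
$$

*Proof.* The first bound follows from the Neumann series of the banded matrix $\mathsf M$. Set $\bar x=0$. Shifting the $j$th integration variable gives

$$
\mathbb E\exp\bigl[2\lambda(\mathsf Mx)_j-\lambda^2\mathsf M_{jj}+W(x)-W(x-\lambda e_j)\bigr]=1 .
$$

Hence each $(\mathsf Mx)_j$ satisfies the second bound. Now $x_j=\sum_l(\mathsf M^{-1})_{jl}(\mathsf Mx)_l$, and the coefficients have absolute sum at most $\kappa$. Convexity of the exponential therefore gives the second bound for $x_j$. Chebyshev's inequality with $\lambda=\pm\beta$ gives the third. ∎

Consider one ligament with $n$ links and end shapes $s_0=a$, $s_n=a'$. Define its free energy by

$$
e^{-U(D,a,a')}=\int\prod_{i=1}^{n-1}ds_i\prod_{i=1}^n dd_i\;\delta\Bigl(\sum_i d_i-D\Bigr)e^{-S_e}.
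$$

Let $U^0(D,a,a')$ be the minimum of $\sum Q_i$ under the same constraints. It is a quadratic form, and $\kappa^{-1}\le\nabla_a^2U^0\le\kappa$ by (3). On shapes we use the integer-valued metric $\rho(a,\tilde a)=\lceil|a-\tilde a|\rceil$.

**Lemma 2.** *Let $n\ge C$ and $\varepsilon=Cn^{-1/8}$. The following bounds, and those with the two ends exchanged, hold for all values of the arguments.*

(a) $(Cn)^{-1}\le\nabla_D^2U\le C/n$.

(b) $|\nabla_DU(D,a,a')-\nabla_DU(D,\tilde a,a')|\le\varepsilon n^{-1/2}\rho(a,\tilde a)$.

(c) *At fixed $D$,* $\;|U(a,a')-U(\tilde a,a')-U(a,\tilde a')+U(\tilde a,\tilde a')|\le\varepsilon\rho(a,\tilde a)\rho(a',\tilde a')$.

(d) *Replacing $a$ by $\tilde a$ changes $U-U^0$ by at most $C\rho(a,\tilde a)$.*

*Proof.* Release the constraint and apply a force $t\in\mathbb R^3$. Let $\mathbb E$ be the expectation for the weight $\exp(-S_e+t\cdot\sum d_i)$, whose integral is $\Lambda(t,a,a')$. Bars denote the minimizer of $\sum Q_i-t\cdot\sum d_i$. Lemma 1 applies uniformly in $t,a,a'$.

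Replacing $a$ by $\tilde a$ multiplies the weight by $e^{-\nabla_aQ_1(\bar\xi_1)\cdot(\tilde a-a)}F(\xi_1)$. The first factor is constant, and (3) gives

$$
|\log F|\le\kappa\bigl(\beta^2+|\tilde a-a|^2+|\tilde a-a|\,|\xi_1-\bar\xi_1|\bigr).\tag{6}
$$

Replacing $a'$ by $\tilde a'$ similarly produces a factor $G(\xi_n)$.

*Step 1: decay of correlations.* The shapes form an inhomogeneous Markov chain. Put $V_j=|s_j-\bar s_j|$. Given $s_j$, the part beyond $j$ is again a ligament. By (5), its minimizer at distance $r$ from $j$ differs from the original one by at most $\kappa e^{-r/\kappa}V_j$. So for some $r_*=r_*(w,g)$,

$$
\mathbb E[V_{j+r_*}\mid s_j]\le\tfrac12V_j+K,\qquad K=\kappa\beta .
$$

If $V_j\le8K$, compare the law beyond $j$ with the reference law for $s_j=\bar s_j$. By (5) and (6), the relative density is at least $1/C$ on the event $|\xi_{j+1}-\bar\xi_{j+1}|\le\kappa\beta$, which has reference probability at least $1/2$. Thus all transition laws from $\{V_j\le8K\}$ dominate a common measure of mass $\alpha\ge1/C$.

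Under these two conditions, a Markov kernel contracts the distance $\int(1+\alpha V/2K)\,|\mu-\mu'|$ between probability measures by the factor $1-\alpha/6$. This is the one-step form of Harris' theorem in [12], and it can be applied to each successive kernel.

Consequently, the mean total variation distance between the conditional law of $s_{j+r}$ given $s_j$ and its unconditional law is at most $Ce^{-r/C}$. Davydov's inequality [13] bounds a covariance by a constant times the square root of this mixing coefficient times the two $L^4$ norms. Therefore

$$
|\operatorname{Cov}(f,f')|\le Ce^{-r/C}\|f\|_4\|f'\|_4\tag{7}
$$

when $f$ depends on $\xi_1,\dots,\xi_j$ and $f'$ on $\xi_{j+r},\dots,\xi_n$.

*Step 2: decay of the characteristic function.* Given all shapes, the $d_i$ are independent. Centre one of them at the minimum of its quadratic part. By (3), its density $\pi$ satisfies

$$
C^{-1}e^{-\kappa|d|^2}\le\pi(d)\le Ce^{-|d|^2/\kappa}.
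$$

A triangle meeting both blocks has two vertices in one of them. Its normal is therefore either identically zero or of the form $u\times(d+u')/|u\times(d+u')|$, with $u,u'$ fixed. The gradient of this normal is bounded by the inverse distance from $d$ to a line. That singularity is integrable in $\mathbb R^3$, so $\pi\in W^{1,1}$ and $\int|\nabla\pi|\le C$.

Hence $|\hat\pi(z)|\le C/|z|$. The lower bound on $\pi$ also gives $|\hat\pi(z)|\le1-\min(1,|z|^2)/C$. Together these yield

$$
|\hat\pi(z)|\le(1+|z|^2/C)^{-1/2},\qquad
\bigl|\mathbb Ee^{iz\cdot\sum d_j}\bigr|\le(1+|z|^2/C)^{-n/2}.\tag{8}
$$

By (7) and (8), the matrix $\Gamma=n^{-1}\operatorname{Cov}(\sum d_i)$ satisfies $C^{-1}\le\Gamma\le C$. In particular, $\log\Lambda$ is uniformly convex in $t$. Given $D,a,a'$, we can thus choose $t$ such that $\mathbb E\sum d_i=D$.

*Step 3: local limit theorem.* We use the characteristic-function form of Stein's method [14]. Assume $|\tilde a-a|,|\tilde a'-a'|\le1$. Then $F^{\pm1}$ and $G^{\pm1}$ have $L^8$ norms at most $C$. For $x\in\mathbb R^3$ and $r=\lceil n^{1/8}\rceil$, set

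$$
\eta_j=\frac{x\cdot(d_j-\mathbb Ed_j)}{\sqrt n},\qquad T=\sum_j\eta_j,\qquad T_j=\sum_{|l-j|\le r}\eta_l,\qquad\psi(u)=\mathbb E[FGe^{iuT}].
$$

For $0\le u\le1$,

$$
\psi'(u)=i\sum_j\mathbb E\bigl[FG\eta_je^{iu(T-T_j)}\bigr]+i\sum_j\mathbb E\bigl[FG\eta_j(1-e^{-iuT_j})e^{iuT}\bigr].
$$

In the first sum, the indices within $r$ of an end contribute at most $Cr|x|/\sqrt n$. For every other index, apply (7) on each side of $j$ and use $\mathbb E\eta_j=0$. These indices contribute at most $C\sqrt n\,|x|e^{-r/C}$ in total.

In the second sum, replacing $1-e^{-iuT_j}$ by $iuT_j$ costs at most $Cr^2|x|^3/\sqrt n$. By (7), the variable $\sum\eta_jT_j$ has mean $x\cdot\Gamma x+O(C|x|^2e^{-r/C})$ and variance at most $Cr^3|x|^4/n$. Since $e^{-r/C}\le Cr^{-6}$, we obtain

$$
|\psi'(u)+u\,(x\cdot\Gamma x)\,\psi(u)|\le Cn^{-1/4}(1+|x|)^3 .
$$

Integration gives a bound of the same form for $|\psi(1)/\psi(0)-e^{-x\cdot\Gamma x/2}|$.

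The ratio $\psi(1)/\psi(0)$ is the characteristic function of $(\sum d_i-D)/\sqrt n$ for the end shapes $\tilde a,\tilde a'$. By (8), the same difference is therefore also at most $C(1+|x|)^{-16}$. The geometric mean of the two bounds is $Cn^{-1/8}(1+|x|)^{-13/2}$, which is integrable against $1+|x|^2$.

Let $P$ be the density of this variable, and $P_0$ the centred Gaussian density with covariance $\Gamma$. Fourier inversion gives

$$
\|P-P_0\|_{C^2}\le Cn^{-1/8}.\tag{9}
$$

Neither $t$ nor $P_0$ depends on $\tilde a,\tilde a'$.

*Step 4: conclusion.* By definition,

$$
U(D+\sqrt n\,y,\tilde a,\tilde a')=t\cdot(D+\sqrt n\,y)-\log\Lambda(t,\tilde a,\tilde a')+\tfrac32\log n-\log P(y).\tag{10}
$$

We have $P_0(0)\ge1/C$ and $\nabla P_0(0)=0$. Differentiating (10) at $y=0$ gives

$$
n\nabla_D^2U=\Gamma^{-1}+O(\varepsilon),\qquad\nabla_DU=t+O(\varepsilon/\sqrt n).
$$

This proves (a), and (b) for steps of length at most one. The mixed difference of $\log\Lambda$ equals $\log(\mathbb E[FG]/\mathbb EF\,\mathbb EG)$, which is $O(Ce^{-n/C})$ by (7). With (9), this proves (c) for such steps.

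For (d), equations (6) and (10) give

$$
U(D,\tilde a,a')-U(D,a,a')=\nabla_aQ_1(\bar\xi_1)\cdot(\tilde a-a)+O(C).
$$

The barred configuration minimizes $\sum Q_i$ at fixed $\bar D=\sum\bar d_i$, and $|\bar D-D|\le\kappa\beta n$ by (5). Since $\partial\bar D/\partial t\ge n/\kappa$, the minimizer at fixed $D$ is reached by changing $t$ by at most $\kappa\beta$. By (5), this moves $\bar\xi_1$ by at most $\kappa\beta$. Hence $\nabla_aQ_1(\bar\xi_1)=\nabla_aU^0(D,a,a')+O(\kappa\beta)$, which proves (d) for such steps.

A general change of shape is a sum of $\rho$ steps of length at most one. Summing over the steps completes the proof. ∎

Next we integrate out the junction shapes $a_v$. For arbitrary vectors $D=(D_e)$, define

$$
e^{-S_{\rm eff}(D)}=\int\prod_vda_v\,\exp\Bigl[-\sum_{e=(vv')}U_e(D_e,a_v,a_{v'})\Bigr].
$$

Let $\mathbb E_D$ and $\operatorname{Var}_D$ refer to the normalized integrand.

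**Lemma 3.** *If all $n_e\ge C$, then for every $D$ and every direction $y=(y_e)$,*

$$
C^{-1}\sum_e\frac{|y_e|^2}{n_e}\le\partial_y^2S_{\rm eff}(D)\le C\sum_e\frac{|y_e|^2}{n_e}.\tag{11}
$$

*Proof.* Take $\varepsilon$ for the shortest ligament. By Lemma 2(d), the law of $a_v$ given the other shapes satisfies the hypotheses of Lemma 1 with $\beta$ replaced by $C$. Two independent samples from it therefore have $\mathbb E\rho^2\le C$.

Move a neighbouring shape by at most one. By Lemma 2(c), the conditional Hamiltonian changes by a function $h(a_v)$ with $\rho$-Lipschitz constant at most $4\varepsilon$. Interpolate linearly between the two Hamiltonians; the bound on $\mathbb E\rho^2$ holds throughout. The mean of a 1-Lipschitz function $f(a_v)$ then changes at rate $|\operatorname{Cov}(f,h)|\le C\varepsilon$. We take the ligaments long enough that $C\varepsilon\le1/8$.

This is Dobrushin's condition. It implies a variance bound by the argument of Wu [15], which we reproduce for our metric.

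Let $\delta_v(f)$ be the $\rho$-Lipschitz constant of $f$ in $a_v$. Let $\mathbb E_v$ average over $a_v$ given the other shapes, and put $\Pi=J^{-1}\sum_v\mathbb E_v$, where $J$ is the number of junctions. The operator $\mathbb E_v$ sets $\delta_v$ to zero. It increases at most four other Lipschitz constants, each by at most $\delta_v(f)/8$. Hence

$$
\sum_v\delta_v(\Pi f)\le\Bigl(1-\frac1{2J}\Bigr)\sum_v\delta_v(f).
$$

Thus $\operatorname{Var}_D(\Pi^jf)=O\bigl((1-\frac1{2J})^{2j}\bigr)$ on a dense set of functions. Since $\Pi$ is self-adjoint, its spectrum on functions of mean zero is bounded by $1-\frac1{2J}$. It follows that

$$
\operatorname{Var}_Df\le2\sum_v\mathbb E_D(f-\mathbb E_vf)^2\le C\sum_v\delta_v(f)^2.\tag{12}
$$

Finally,

$$
\partial_y^2S_{\rm eff}=\mathbb E_D\sum_ey_e\cdot\nabla_D^2U_e\,y_e-\operatorname{Var}_D\Bigl(\sum_ey_e\cdot\nabla_DU_e\Bigr).
$$

By (12) and Lemma 2(b), the variance is at most $C\varepsilon^2\sum|y_e|^2/n_e$. For $n_e\ge C$ this is less than half the lower bound that Lemma 2(a) gives for the first term. ∎

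*Proof of Theorem 1.* The condition $L\ge e^{\kappa\beta^2}$ ensures that all $n_e\ge C$. It also bounds $\beta$ in terms of $L$, so $C\le A$.

*The size.* The junction roots $Y_v$, with one of them fixed, have density proportional to $e^{-S_{\rm eff}}$ evaluated at $D_e=Y_{v'}-Y_v$. This density is even. For a density $e^{-V}$ with $V$ uniformly convex, the Brascamp–Lieb inequality [16] and the Cramér–Rao inequality state that

$$
\operatorname{Var}f\le\langle\nabla f\cdot(V'')^{-1}\nabla f\rangle,\qquad\operatorname{Cov}Y\ge\langle V''\rangle^{-1}.\tag{13}
$$

Let $\Omega_{vv'}$ be the effective resistance in $\mathcal G$ when edge $e$ has resistance $n_e$. Applying (11) and (13) to the components of $Y_v-Y_{v'}$, and then to their squares, gives

$$
C^{-1}\Omega_{vv'}\le\langle|Y_v-Y_{v'}|^2\rangle\le C\Omega_{vv'},\qquad
\langle|Y_v-Y_{v'}|^4\rangle\le C\Omega_{vv'}^2.\tag{14}
$$

On the lattice without holes, the resistance between vertices at distance $r$ is comparable to $\log(1+r)$, by the usual two-dimensional flow and cutset estimates [17]. Map each vertex of that lattice to a nearest junction root. Since the holes have bounded perimeter, bonds then correspond to paths of length at most $A$ in $\mathcal G$, and conversely, with each edge used at most $A$ times.

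Rerouting unit flows and using Thomson's principle shows that the two resistances agree up to a factor $A$. Hence $\Omega_{vv'}\le A\log N$ for all pairs, and $\Omega_{vv'}\ge A^{-1}\log N$ for all but a vanishing fraction of pairs.

Now replace each $X_i$ by the position of a nearest junction root. This changes $\sqrt{X^2}$ by at most $(AS^0/N)^{1/2}$, where $S^0=\sum_{(ij)}(X_i-X_j)^2$. For either bond potential, $|S-S^0|\le S^0/4+AN$. Rescaling the Gaussian integrals gives $\langle e^{S^0/2}\rangle\le e^{AN}$, so $S^0/N$ has bounded moments.

Together with (14), this proves both bounds on $\langle X^2\rangle$. It also gives $\langle(X^2)^2\rangle\le A(\log N)^2$, and hence the bound on $C_{X^2}$.

*The specific heat.* Write $S_2=\sum_eS_{2,e}$, where $0\le S_{2,e}\le A$. Let $f_e(D_e,a_v,a_{v'})$ be the conditional mean of $S_{2,e}$.

We first show that $|\nabla_Df_e|\le A$. In the notation of Lemma 2, with unchanged end shapes, the function $f_e(D+\sqrt n\,y)P(y)$ has Fourier transform $\mathbb E[S_{2,e}e^{iT}]$. Each term of $S_{2,e}$ involves at most one $d_i$. By (8), the transform is therefore bounded by $A(1+|x|^2/Cn)^{-(n-1)/2}$. Hence the gradient of $f_eP$ is bounded by $A$, and (9) gives the claim.

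Put $\bar f(D)=\mathbb E_D\sum f_e$. Then

$$
\operatorname{Var}S_2=\bigl\langle\operatorname{Var}(S_2\mid Y,a)\bigr\rangle+\Bigl\langle\operatorname{Var}_D\sum_ef_e\Bigr\rangle+\operatorname{Var}\bar f .
$$

The first term is at most $AN$, because the ligaments are conditionally independent. The second is at most $AN$ by (12), since $\rho\ge1$ between distinct shapes. For the third, we use

$$
\partial_y\bar f=\mathbb E_D\sum_ey_e\cdot\nabla_Df_e-\operatorname{Cov}_D\Bigl(\sum_ef_e,\sum_ey_e\cdot\nabla_DU_e\Bigr).
$$

The preceding bounds and the Cauchy–Schwarz inequality give $|\partial_y\bar f|^2\le AN\sum|y_e|^2$. By (11) and (13), $\operatorname{Var}\bar f\le AN$. Thus $C_{S_2}\le A$. ∎

Our second result concerns the transition of surface fluctuations. Let $\Sigma$ be the set of vertices of $\mathcal T$ on the rim of a hole or on an edge of the icosahedron. Let $\theta_k$ be the fraction of the vertices of $\mathcal T$ within distance $4k$ of $\Sigma$.

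**Theorem 2.** *There is a convex function $\varphi(b)$ such that, for every lattice $\mathcal T$, every $b\ge0$ and every integer $k\ge4$,*

$$
|N^{-1}\log Z-\varphi(b)|\le c\,(1+b)\,(k^{-1}+\theta_k).\tag{15}
$$

*In particular, on the lattices of [1,2], for all $m\ge1$ and $L\ge3$,*

$$
|N^{-1}\log Z-\varphi(b)|\le c\,(1+b)\,L^{-1/2}.\tag{16}
$$

*Proof.* Put $\delta=k^{-1}+\theta_k$. In each face draw a grid of triangular cells of side $k$. The $N_k=(k-1)(k-2)/2$ interior vertices of a cell span a triangle, its *core*.

Let $\chi$ be the function of the distance to $\Sigma$ that vanishes up to $2k$, equals one from $3k$ on, and is linear in between. Every cell on which $\chi\not\equiv0$ lies entirely in $\mathcal T$ and in one face. Call it *good* if $\chi\equiv1$ on it, and *intermediate* otherwise. There are at most $cN\theta_k/k^2$ intermediate cells. The number $M$ of good cells satisfies $0\le N-MN_k\le cN\delta$.

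Let $S_\triangle$ be the Hamiltonian (1) of an isolated core, and let $B$ be the sum of the squared lengths of its boundary bonds. With one corner fixed at the origin, define

$$
z_k=\int' e^{-S_\triangle-\lambda B},\qquad\varphi_k=N_k^{-1}\log z_k,
$$

where $\lambda$ is an absolute constant chosen below. Keeping only the bonds of a spanning tree bounds $z_k$ from above. Confining all vertices to a unit cube bounds it from below. These bounds give $|\varphi_k|\le c(1+b)$.

*Upper bound on $Z$.* A given bond lies on a core boundary for at most a fraction $2/k$ of the translates of the grid. Since $\langle S_1\rangle\le3N/2$, the grids can be placed so that $\langle\sum_{\rm good}B\rangle\le3N/k$. Jensen's inequality then gives

$$
Z\le e^{3\lambda N/k}\int'\exp\Bigl(-S-\lambda\sum_{\rm good}B\Bigr).
$$

Contract each good core to a point and choose a spanning tree of the resulting graph. Discard all terms of $S$ outside the good cores, except the bond terms of this tree. The integral factorizes, and $Z\le z_k^Me^{cN\delta}$.

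*Lower bound on $Z$.* By rescaling, the bond energy of the core has mean at most $3N_k/2$ in the ensemble defining $z_k$. Configurations with bond energy at most $3N_k$ therefore carry at least half of $z_k$.

Divide these configurations into classes $\tau$ by rounding the positions of the boundary vertices to $\mathbb Z^3$. Let $B_\tau$ be the value of $B$ at the rounded positions, and put $z(\tau)=\int_\tau e^{-S_\triangle}$. Within a class,

$$
B_\tau/2-ck\le B\le2B_\tau+ck,
$$

and moreover $\sum_\tau e^{-B_\tau}\le e^{ck}$. Hence some class satisfies

$$
z(\tau)\,e^{-(\lambda/2-1)B_\tau}\ge z_k\,e^{-c\lambda k}.\tag{17}
$$

Take one configuration $x$ in this class and translate it to have mean zero. Extend it to the whole cell by giving each additional vertex the position of a nearest core vertex. The added bonds have energy at most $cB(x)$. Thus the bond energy of the cell is at most $ck^2$, and the discrete Poincaré inequality gives $\sum|x_i|^2\le ck^4$.

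Extend $x$ over each face by reflecting the lattice in the grid lines. This is consistent because a cell is a fundamental domain of the reflection group. Put $X^*=\chi x$, which vanishes near $\Sigma$. Since $\chi$ changes by at most $1/k$ along a bond, $X^*$ has bond energy at most $ck^2$ in each intermediate cell.

Choose the fixed vertex in $\Sigma$, and restrict the integral $Z$ as follows. The vertices outside the good cores, and the marked corner of each good core, stay in unit cubes centred at their positions in $X^*$. Relative to its corner, each good core ranges independently over its reflected copy of $\tau$.

A lattice reflection reverses all normals in a core at once, so it leaves $S_\triangle$ unchanged. Each good core therefore contributes $z(\tau)$. All vertices outside the good cores or on their boundaries stay within distance $c$ of $X^*$. The remaining terms of $S$ consequently total at most

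$$
c_1MB_\tau+c(1+b)N\delta,
$$

where $c_1$ is independent of $\lambda$. We choose $\lambda=2c_1+2$. Then (17) gives $Z\ge z_k^Me^{-c(1+b)N\delta}$.

The two bounds prove (15) with $\varphi_k$ in place of $\varphi$. On the lattice without holes, $\theta_k\to0$ as $\ell\to\infty$. Hence

$$
|\varphi_k-\varphi_{k'}|\le c(1+b)(1/k+1/k').
$$

So $\varphi_k$ converges to a limit $\varphi$, and (15) follows. The function $\varphi$ is convex because it is the limit of $N^{-1}\log Z$ for that lattice.

On the lattices of [1,2], $\Sigma$ lies on the sides of the compartments, so $\theta_k\le ck/L$. Taking $k=\max(4,\lceil\sqrt L\,\rceil)$ gives (16). ∎

At fixed $m$ we have $L\to\infty$ as $N\to\infty$. By (16), the model with large holes then has exactly the same limiting free energy as the model without holes. Its singularities have the same positions, orders and latent heats.

There is also a consequence at finite size. Suppose that $\varphi'$ jumps by $\Delta>0$ at $b_0>0$, as reported in [4]. The second derivative of $N^{-1}\log Z$ is $C_{S_2}/b^2$. Taking a second difference in (16), we find for $0<h\le b_0/2$ that

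$$
\max_{|b-b_0|\le h}\frac{C_{S_2}}{b^2}\ge\frac{\Delta h-c(1+b_0)L^{-1/2}}{h^2}.
$$

For large $L$, take $h=2c(1+b_0)/(\Delta\sqrt L)$. The specific heat then has a peak near $b_0$ of height at least a constant times $\sqrt L$, uniformly in $m$. For large holes, this peak grows at least as fast as $N^{1/4}$.

Finally, we combine the two theorems.

**Corollary.** *There is a sequence of spherical lattices with $N\to\infty$, holes of perimeter $O(\log N)$ and $R\to0$, such that for every $b\ge0$,*

$$
N^{-1}\log Z\to\varphi(b),\qquad C_{X^2}\to0,\qquad\langle X^2\rangle\le(\log N)^2\ \text{ for all large }N.
$$

*Proof.* For the $j$th lattice take $w=j$ and $g=1$. Choose $L$ so that Theorem 1 holds for all $b\le j$. Then choose $\ell$ so large that $\log N$ exceeds both $L$ and $A(j,1,L)$. The size bounds follow from (4). Since $\theta_k\le ck/j$, the convergence of the free energy follows from (15) with $k\simeq\sqrt j$. ∎

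## 4 Summary and Conclusion

We have examined how holes influence the two transitions of the fixed-connectivity surface model, without assuming that the rigidity is small.

The collapsing transition depends on the size and shape of fine holes. For any rigidity, slits of bounded length give $\langle X^2\rangle\asymp\log N$ and $H=\infty$. This happens arbitrarily close to the area ratios used in [1], and also at arbitrarily small area ratios. Neither the size independence inferred in [1] nor the area law fitted in [6] is therefore a general property of perforated surfaces. The data for the particular patterns simulated there are not in question.

Large holes, on the other hand, leave the limiting free energy unchanged. The sequence proposed in [1], from a first-order transition without holes to no transition of surface fluctuations with large holes, cannot hold in the thermodynamic limit. The decreasing peak in [2] was measured at the collapsing point, $b\simeq1.4$–$1.5$. Theorem 2 places any singularity at the transition point of the homogeneous model, estimated as $b\simeq0.77$ in [4]. The Corollary gives the reverse of the pattern proposed in [1]: fine holes can remove the collapsing transition altogether while preserving every singularity of the free energy.

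Some questions remain open. We have not determined the order of the transition for the triangular holes with $L=3,4$, nor proved that the homogeneous model has a transition. Our sufficient slit length is exponential in $b$, and the persistence-length picture of [6] suggests that much shorter slits are enough. All our results concern phantom surfaces; simulations indicate that self-avoiding surfaces behave differently [18].
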